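\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,left=30mm,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts,mathrsfs}
\title{On explicit class field theory and the rank one Gross-Stark formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem*{gs}{Gross-Stark formula}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prp}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Lan}{\mathscr{L}_{an}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field and $\chi$ a totally odd character whose $p$-adic $L$-function has a simple exceptional zero, coming from a prime $\fp|p$. The Gross-Stark formula sees only the norm from $F_\fp$ to $\Qp$ of a $\fp$-unit of the field $F_\chi$ cut out by $\chi$. We show that the norm is enough to recover $F_\chi$. The exponential of a multiple of the sum of the $\mathscr{L}$-invariants of the conjugates of $\chi$ is an algebraic number. We determine exactly the field it generates, and prove that the compositum of this field with $F$ contains $F_\chi$. As a consequence, for every totally real $F$ and every fixed prime $p$, the maximal abelian extension of $F$ can be obtained from finitely many square roots and the first derivatives of Deligne-Ribet $p$-adic $L$-functions of $F$ or of one quadratic extension of $F$. Roset and Xu have done this when $p$ splits completely in $F$.
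\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a totally real field of degree $g$, and $p$ is any prime. We write $\Qbar$ for the algebraic closure of $\Q$ in $\overline{\Qp}$, and choose an embedding of $\Qbar$ into $\C$. The valuation $v$ and the logarithm $\log_p$ on $\overline{\Qp}$ are normalized by $v(p)=1$ and $\log_p p=0$. The number of roots of unity in $\Qp$ is denoted by $w$. Given a prime $\fp|p$ of $F$, we choose an isomorphism $\iota:\overline{F}\to\Qbar$ inducing $\fp$, and use it to regard algebraic extensions of $F$, and also $F_\fp$, as subfields of $\overline{\Qp}$.

All characters have finite order. For a character $\chi:\Gal(\overline{F}/F)\to\Qbar^\times$, let $F_\chi$ be the fixed field of its kernel, and $\chi_\fq$ its local component at a place $\fq$. We say that $\chi$ is \emph{$\fp$-exceptional} if it is totally odd, $\chi_\fp=1$, and $\chi_\fq\neq1$ for every other $\fq|p$. In this case $F_\chi$ is a CM field in which $\fp$ splits completely. Let $S$ consist of the places dividing $\mathrm{cond}(\chi)p\infty$, and put $R=S\setminus\{\fp\}$. The complex $L$-value $L_R(\chi,0)$ is then a nonzero algebraic number, whereas the $p$-adic $L$-function $L_{p,S}(\chi\omega,s)$ of Deligne and Ribet~\cite{DR} vanishes at $s=0$. Here $\omega$ is the Teichm\"uller character. Set
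\begin{equation*}
\Lan(\chi)=\frac{L_{p,S}'(\chi\omega,0)}{L_R(\chi,0)}.
\end{equation*}
This number is defined in terms of $F$ and the ray class character $\chi$, without reference to the field $F_\chi$.

Let $\fP$ be the prime of $F_\chi$ induced by $\iota$, so that $F_{\chi,\fP}=F_\fp$. Let $E/\Qp$ be a finite extension containing the values of $\chi$. We extend $\ord_\fP$ and $\ell_\fP:=\log_p\circ N_{F_\fp/\Qp}$ to $E$-linear forms on $F_\chi^\times\otimes E$. The following was conjectured by Gross~\cite{Gr}, who proved it for $F=\Q$. It was proved under two hypotheses by Dasgupta, Darmon and Pollack~\cite{DDP}, and in general by Ventullo~\cite[Thm.~1]{Ve}.\footnote{We use the sign of~\cite{DDP}. The opposite convention would replace the numbers $\gamma_\chi$ below by their inverses. The formula in higher rank, which we do not need, is proved in~\cite{DKV}.}

\begin{gs}
Let $\chi$ be $\fp$-exceptional, and let $u_\chi$ be a nonzero element of $\mathcal{O}_{F_\chi,S}^\times\otimes E$ on which $\Gal(F_\chi/F)$ acts through $\chi^{-1}$. Then
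\begin{equation*}
\Lan(\chi)=-\frac{\ell_\fP(u_\chi)}{\ord_\fP(u_\chi)}.
\end{equation*}
\end{gs}

One reason for wanting such a formula is Hilbert's twelfth problem: Stark's idea was to generate class fields by exponentials of derivatives of $L$-functions. The obstacle here is the norm in the definition of $\ell_\fP$. Unless $F_\fp=\Qp$, the formula computes a product of several conjugates of a $\fp$-unit, and this product need not lie in $F_\chi$. Two ways around the obstacle have been found.
\begin{itemize}
\item One can refine the formula. Darmon and Dasgupta~\cite{DD} and Dasgupta~\cite{Da} proposed $p$-adic integrals for the unit itself, and Dasgupta and Kakde~\cite{DK} used these to generate $F^{ab}$. This requires the integral Gross-Stark conjecture and more than the cyclotomic $p$-adic $L$-function.
\item One can restrict the prime. Roset and Xu~\cite{RX} construct $F^{ab}$ from exponentials of derivatives of $p$-adic zeta functions when $p$ splits completely in $F$. When $F/\Q$ is cyclic and $p$ is inert, they also show that suitable conjugates of the units lie in $\Qp$.
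\end{itemize}

We show that neither step is needed in order to recover the fields. If $\chi$ is $\fp$-exceptional of order $m$, then so is $\chi^a$ for every $a$ prime to $m$. Put
\begin{equation*}
\lambda_\chi=\sum_{a\in(\Z/m\Z)^\times}\Lan(\chi^a).
\end{equation*}
Let $h$ be any positive multiple of the relative class number $h^-$ of $F_\chi$. The analytic class number formula supplies such a multiple in terms of the values $L(\chi^j,0)$, $j$ odd. Let $\Phi$ be the set of embeddings $F_\chi\to\Qbar$ which induce the prime $\fP$. By analogy with the theory of complex multiplication, we define the \emph{reflex field} $F_\chi^*$ to be the fixed field of
\begin{equation*}
\{\sigma\in\Gal(\Qbar/\Q):\sigma\Phi=\Phi\}.
\end{equation*}

\begin{thm}
Let $\chi$ be $\fp$-exceptional. Then $2h\lambda_\chi\in2p\Zp$, and
\begin{equation*}
\gamma_\chi:=\exp_p(-2wh\lambda_\chi)
\end{equation*}
is an algebraic number. Moreover:\\
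\indent i.\phantom{ii} $\Q(\gamma_\chi)=F_\chi^*$.\\
\indent ii.\phantom{i} $F(\gamma_\chi)$ contains $F_\chi$, and is contained in the compositum of the fields $\varphi(F_\chi)$, $\varphi\in\Phi$.\\
\indent iii. If $F/\Q$ is Galois, or if $F_\fp=\Qp$, then $F(\gamma_\chi)$ equals this compositum, and is abelian over $F$.
\end{thm}

For example, let $F$ be real quadratic, $p$ inert, and $\chi$ a totally odd narrow ring class character of conductor prime to $p$. This is the setting of~\cite{DD}. Here $\chi$ is $(p)$-exceptional and $F_\chi/\Q$ is Galois, so $F_\chi=F(\gamma_\chi)$.

Let $F^{\fp}$ be the extension of $F$ cut out by all characters $\xi$ which are totally even or totally odd and satisfy $\xi_\fp=1$. Let $K^\fp$ be the field obtained from $F$ by adjoining $\gamma_\chi$ for all $\fp$-exceptional $\chi$. Finally, choose $a_1,\ldots,a_g\in F^\times$ with $a_i$ negative at the $i$th real place and positive at the others.

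\begin{thm}
Let $F$ and $\fp$ be arbitrary.\\
\indent i.\phantom{ii} The maximal abelian subextension of $K^\fp/F$ is $F^\fp$. If $F/\Q$ is Galois, or if $F_\fp=\Qp$, then $K^\fp=F^\fp$.\\
\indent ii.\phantom{i} If $\fp'\neq\fp$ is a second prime above $p$, then $F^{ab}=F^\fp F^{\fp'}(\sqrt{a_1},\ldots,\sqrt{a_g})$. If $F_\fp=\Qp$, then $F^{ab}=F^\fp(\mu_\infty,\sqrt{a_1},\ldots,\sqrt{a_g})$.\\
\indent iii. Suppose that $g>1$ and $\fp$ is the only prime above $p$. Then $F^{ab}$ is not contained in any finite extension of $\Qp(\mu_\infty)$. However, if $d$ is a positive nonsquare integer which is a square in $\Qp$, then part ii applies to $F'=F(\sqrt d)$, and $F^{ab}\subset F'^{\,ab}$.
\end{thm}

The $\mathscr{L}$-invariants of $F$ all lie in $\Qp(\mu_\infty)$, so part iii shows that some auxiliary step is unavoidable when there is one prime above $p$.

These results fall well short of what one would like, and their proofs are short once the Gross-Stark formula is granted. They say nothing about Stark's conjecture at an archimedean place, or about base fields which are not totally real. Unlike the formulas of~\cite{DK}, Theorem 1 does not express every conjugate of the generator analytically, and when $F/\Q$ is not Galois the field $F(\gamma_\chi)$ need not be abelian over $F$. What is new is that the unrefined formula determines the class fields with no condition on the decomposition of $p$.

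Theorem 1 is proved in Section 2. The case $F_\fp=\Qp$ is essentially the situation of~\cite{RX}. The principle that the factorization of a number controls the field it generates goes back to Shimura and Taniyama~\cite{ST}, and is applied to Brumer-Stark units in~\cite{DK}. Our contribution is to sum over the conjugates of $\chi$. This produces a unit whose valuation has a unique maximum, and that property survives the norm. In Section 3 we deduce Theorem 2. In Section 4 we bound the $p$-adic precision needed to find the minimal polynomial of $\gamma_\chi$.

\section{Removing the splitting condition}

Fix a $\fp$-exceptional character $\chi$ of order $m$. Write $H=F_\chi$, $G=\Gal(H/F)$, and $c\in G$ for complex conjugation. Let $X=\{\chi^a:a\in(\Z/m\Z)^\times\}$ be the set of faithful characters of $G$. Let $e$ and $f$ be the ramification index and residue degree of $\fp$ over $p$.

\subsection{A unit attached to the conjugates of $\chi$}

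For $\tau\in G$, put
\begin{equation*}
t(\tau)=\sum_{\psi\in X}\psi(\tau).
\end{equation*}
This is a rational integer, since $X$ is stable under $\Gal(\Qbar/\Q)$. Every $\psi\in X$ is odd, so $t(c\tau)=-t(\tau)$. Every $\psi\in X$ is faithful, so
\begin{equation}\label{max}
t(\tau)<t(1)=|X|\qquad\text{for }\tau\neq1.
\end{equation}

\begin{lma}
There is a $u\in H^\times$, a unit at all primes not above $\fp$, such that $u\cdot cu=1$ and
\begin{equation*}
\ord_\fP(\tau u)=2h\,t(\tau)\qquad\text{for all }\tau\in G.
\end{equation*}
Any such $u$ satisfies $\ell_\fP(u)=-2h\lambda_\chi$.
\end{lma}

\begin{proof}
The primes $\tau^{-1}\fP$ are distinct, because $\fp$ splits completely in $H$. Consider
\begin{equation*}
\mathfrak{a}=\prod_{\tau\in G}(\tau^{-1}\fP)^{t(\tau)}.
\end{equation*}
We have $c\mathfrak{a}=\mathfrak{a}^{-1}$, so the class of $\mathfrak{a}$ is in the kernel of the norm $Cl(H)\to Cl(H^+)$, where $H^+$ is the maximal real subfield. This norm is surjective because $H/H^+$ is a quadratic extension ramified at infinity. Its kernel therefore has order $h^-$, and $\mathfrak{a}^h=(b)$ for some $b\in H^\times$. The element $u=b/cb$ generates $\mathfrak{a}^{2h}$ and has the required properties.

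Now write $u=\sum_\psi u_\psi$ in $\mathcal{O}_{H,S}^\times\otimes E$, where $\psi$ runs over all characters of $G$, and $G$ acts on $u_\psi$ through $\psi^{-1}$. For every $\tau\in G$,
\begin{equation*}
\sum_\psi\psi^{-1}(\tau)\ord_\fP(u_\psi)=\ord_\fP(\tau u)=2h\sum_{\psi\in X}\psi^{-1}(\tau),
\end{equation*}
as $X$ is stable under inversion. By linear independence of characters, $\ord_\fP(u_\psi)$ is $2h$ for $\psi\in X$ and $0$ for $\psi\notin X$.

We claim that $u_\psi=0$ for $\psi\notin X$. If $\psi$ is even, this follows from $u\cdot cu=1$. Suppose that $\psi$ is odd. The eigenvector $u_\psi$ has valuation zero at $\fP$, hence at every prime above $\fp$. It has valuation zero at the remaining primes because all conjugates of $u$ do. Thus $u_\psi\in\mathcal{O}_H^\times\otimes E$. Since $H$ is a CM field, $c$ acts trivially on this space. It acts on $u_\psi$ by $-1$, so $u_\psi=0$.

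Each $\psi\in X$ is $\fp$-exceptional, with $F_\psi=H$ and the same set $S$. The Gross-Stark formula gives $\ell_\fP(u_\psi)=-2h\Lan(\psi)$. Summing over $X$ proves the lemma.
\end{proof}

\subsection{The field generated by its norm}

The elements of $\Phi$ are the restrictions to $H$ of the $\Qp$-embeddings of $H_\fP=F_\fp$ into $\overline{\Qp}$. In particular $|\Phi|=ef$. Since $F$ is dense in $F_\fp$, we also have
\begin{equation}\label{inj}
\text{two elements of $\Phi$ which agree on $F$ are equal.}
\end{equation}
With $u$ as in Lemma 1, put
\begin{equation*}
\alpha=N_{F_\fp/\Qp}(u)=\prod_{\varphi\in\Phi}\varphi(u)\in\Qp^\times\cap\Qbar,
\qquad B=v(\alpha)=2hf|X|.
\end{equation*}

\begin{lma}
For $\sigma\in\Gal(\Qbar/\Q)$ we have $-B\leq v(\sigma\alpha)\leq B$, and $v(\sigma\alpha)=B$ if and only if $\sigma\Phi=\Phi$.
\end{lma}

\begin{proof}
Let $\varphi:H\to\Qbar$ be any embedding. If the prime it induces does not lie over $\fp$, then $v(\varphi(u))=0$. Otherwise this prime is $\tau^{-1}\fP$ for a unique $\tau\in G$, and
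\begin{equation*}
v(\varphi(u))=\frac1e\ord_{\tau^{-1}\fP}(u)=\frac1e\ord_\fP(\tau u)=\frac{2h}{e}\,t(\tau).
\end{equation*}
In both cases $|v(\varphi(u))|\leq 2h|X|/e$. By~\eqref{max}, we have $v(\varphi(u))=2h|X|/e$ exactly when $\varphi$ induces $\fP$, that is, when $\varphi\in\Phi$. Now
\begin{equation*}
v(\sigma\alpha)=\sum_{\varphi\in\sigma\Phi}v(\varphi(u))
\end{equation*}
is a sum of $ef$ such terms. It therefore lies between $-B$ and $B$, and equals $B$ exactly when $\sigma\Phi\subset\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Write $\alpha=p^B\zeta y$, with $\zeta$ a root of unity in $\Qp$ and $y\in1+2p\Zp$. By Lemma 1, $-2h\lambda_\chi=\log_p y\in2p\Zp$. As $\exp_p$ inverts $\log_p:1+2p\Zp\to2p\Zp$, we obtain
\begin{equation}\label{gamma}
\gamma_\chi=y^w=p^{-wB}\alpha^w.
\end{equation}
In particular, $\gamma_\chi$ is algebraic.

If $\sigma\Phi=\Phi$, then $\sigma$ fixes $\alpha$, and hence $\gamma_\chi$. Conversely, if $\sigma$ fixes $\gamma_\chi$, then $\sigma\alpha/\alpha$ is a root of unity by~\eqref{gamma}. Thus $v(\sigma\alpha)=B$, and $\sigma\Phi=\Phi$ by Lemma 2. This proves part i.

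Suppose that $\sigma$ fixes both $F$ and $\gamma_\chi$. The inclusion $\iota|_H$ belongs to $\Phi$, so $\sigma\circ\iota|_H$ belongs to $\sigma\Phi=\Phi$. These two embeddings agree on $F$, so they are equal by~\eqref{inj}. Hence $\sigma$ fixes $H$ pointwise, which shows that $H\subset F(\gamma_\chi)$. The second inclusion in part ii follows from~\eqref{gamma} and the definition of $\alpha$.

Under either hypothesis of part iii, $\varphi(F)=F$ for all $\varphi\in\Phi$. If $\sigma$ fixes $F$ and $\gamma_\chi$, then for each $\varphi\in\Phi$ the embeddings $\sigma\varphi$ and $\varphi$ lie in $\Phi$ and agree on $F$. They are therefore equal, so $\varphi(H)\subset F(\gamma_\chi)$. Finally, each $\varphi(H)$ is abelian over $\varphi(F)=F$.
\end{proof}

\emph{Remark.} One does not need to know $h$ in order to obtain a field containing $F_\chi$. If $n$ is any positive integer with $n\lambda_\chi\in2p\Zp$, then $\exp_p(-n\lambda_\chi)^{2wh}$ is the number $\gamma_\chi$ formed with $nh$ in place of $h$. So $\exp_p(-n\lambda_\chi)$ is algebraic, and $F_\chi\subset F(\exp_p(-n\lambda_\chi))$.

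\section{The maximal abelian extension}

We will use the following weak form of the Grunwald-Wang theorem~\cite[Ch.~X, Thm.~5]{AT}. Given finitely many places $\fq$ of a number field, archimedean or not, and a continuous finite order character of the multiplicative group of the completion at each of them, there is a finite order global character with these local components. We need no control over its order.

\subsection{Theorem 2.i}

Let $Y_\fp$ be the group of characters which are totally even or totally odd, and trivial at $\fp$. By definition it cuts out $F^\fp$.

\begin{lma}
The group $Y_\fp$ is generated by the $\fp$-exceptional characters.
\end{lma}

\begin{proof}
First let $\xi\in Y_\fp$ be totally even. By the Grunwald-Wang theorem, there is a totally odd $\chi$ with $\chi_\fp=1$ and $\chi_\fq\notin\{1,\xi_\fq^{-1}\}$ for every other $\fq|p$. Both $\chi$ and $\xi\chi$ are $\fp$-exceptional, and $\xi$ is their quotient. In particular, a $\fp$-exceptional character exists. Multiplication by it takes the totally odd elements of $Y_\fp$ to totally even ones, so the lemma follows.
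\end{proof}

Lemma 3 and Theorem 1.ii give $F^\fp\subset K^\fp$. Conversely, suppose that $\xi$ is a character with $F_\xi\subset K^\fp$. All the $\gamma_\chi$ lie in $\Qp$, so $K^\fp\subset F_\fp$, and therefore $\xi_\fp=1$. By Theorem 1.ii, $K^\fp$ is contained in a compositum of CM fields. Hence $F_\xi$ is totally real or totally imaginary, and $\xi$ is accordingly totally even or totally odd. Thus $\xi\in Y_\fp$, which proves the first assertion of Theorem 2.i. Under the hypotheses of the second, $K^\fp/F$ is abelian by Theorem 1.iii, so $K^\fp=F^\fp$.

\subsection{Theorem 2.ii}

Any character becomes totally even after multiplication by a product of the quadratic characters attached to the $\sqrt{a_i}$. It is therefore enough to treat a totally even character $\xi$.

If $\fp'\neq\fp$, choose a totally even $\eta$ with $\eta_\fp=1$ and $\eta_{\fp'}=\xi_{\fp'}$. Then $\eta\in Y_\fp$ and $\xi\eta^{-1}\in Y_{\fp'}$, so $F_\xi\subset F^\fp F^{\fp'}$.

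If $F_\fp=\Qp$, choose a character of $\Gal(\Qbar/\Q)$ whose local component at $p$ is $\xi_\fp$, and let $\nu$ be its restriction to $\Gal(\overline{F}/F)$. Then $\nu$ is totally even or totally odd, $F_\nu\subset F(\mu_\infty)$, and $\xi\nu^{-1}\in Y_\fp$. So $F_\xi\subset F^\fp(\mu_\infty)$.

\subsection{Theorem 2.iii}

Here $[F_\fp:\Qp]=g>1$. By the Grunwald-Wang theorem, $F^{ab}F_\fp$ is the maximal abelian extension $F_\fp^{ab}$ of $F_\fp$. By local class field theory, the units of $F_\fp$ of norm one to $\Qp$ inject into $\Gal(F_\fp^{ab}/F_\fp(\mu_\infty))$. They form a $p$-adic Lie group of dimension $g-1>0$. Hence $F_\fp^{ab}$ has infinite degree over $F_\fp(\mu_\infty)$, which proves the first assertion.

For the second, note that $\sqrt d\notin F$, since $p$ splits in $\Q(\sqrt d)$. The field $F'$ is totally real, and $F'\otimes\Qp\cong F_\fp\times F_\fp$, so $F'$ has two primes above $p$. The compositum $F^{ab}F'$ is abelian over $F'$. This completes the proof of Theorem 2.

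\section{Recovering the generator from finite precision}

Theorem 1 gives $\gamma_\chi$ as an element of $\Zp$. We end by checking that an explicit number of its digits determines it as an algebraic number. In the notation of Section 2, put
\begin{equation*}
A=p^{wB},\qquad D=(gm)^{ef},\qquad M=(1+A)^D,\qquad\beta=A^2\gamma_\chi.
\end{equation*}

\begin{prp}
Let $N$ be an integer with $p^N>(MA^D)^D$. Consider the polynomials $P\in\Z[x]$ of degree at most $D$ whose coefficients have absolute values summing to at most $M$. The minimal polynomial of $\beta$ is one of these, and any one of them satisfies
\begin{equation*}
P(\beta)=0\iff P(\beta)\equiv0\pmod{p^N}.
\end{equation*}
\end{prp}

\begin{proof}
By~\eqref{gamma}, $\beta=(p^B\alpha)^w$. The number $\alpha$ is a unit away from $p$, and its conjugates have valuation at least $-B$ by Lemma 2. So $\beta$ is an algebraic integer. Since $u\cdot cu=1$ and $H$ is a CM field, all complex conjugates of $u$, and hence of $\alpha$, have absolute value one. Those of $\beta$ therefore have absolute value $A$.

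By Theorem 1.i, the degree of $\beta$ is the number of translates $\sigma\Phi$. These are subsets of cardinality $ef$ of the $gm$ embeddings of $H$, so there are at most $D$ of them. The first assertion follows.

Suppose that $P(\beta)\equiv0\pmod{p^N}$ but $P(\beta)\neq0$. The norm of $P(\beta)$ from $\Q(\beta)$ to $\Q$ is then a nonzero integer. It is divisible by $p^N$, because one of its factors is and the others are algebraic integers. Its absolute value is at most $(MA^D)^D<p^N$, a contradiction.
\end{proof}

Thus the minimal polynomial of $\beta$ is the monic polynomial of least degree in this finite set which vanishes at $\beta$ modulo $p^N$. Its irreducible factor over $F$ which vanishes at $\beta\in F_\fp$ defines the field $F(\gamma_\chi)\supset F_\chi$.

\end{document}
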